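\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{On the limit laws of the subtree order of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose a subtree of a given tree uniformly at random and count its vertices. The expected value of this random variable is Jamison's mean subtree order. Ralaivaosaona and Wagner proved that it is asymptotically normal for trees with many leaves and short branchless paths, and gave examples of other limits. We determine all laws that occur as limits, for arbitrary sequences of trees and arbitrary normalizations. They form two explicit families, one of which contains every stable law without positive jumps. We also prove that, in every tree, the number of subtrees with at least $k$ vertices is a log-concave function of $k\geq2$. As a consequence, each limit theorem comes with a local limit theorem. Finally, we give a necessary and sufficient condition for asymptotic normality. It holds whenever the longest branchless path has length $o(n^{1/3})$, and this is best possible.
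\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a tree with $n$ vertices. Its \emph{subtrees} are its nonempty connected subgraphs. We write $\sigma(T)$ for their number, $a_k=a_k(T)$ for the number of those with $k$ vertices, and $X_T$ for the order of a uniformly random subtree, so that
$$\PP(X_T=k)=\frac{a_k}{\sigma(T)}.$$
The expected value $\mu_T$ of $X_T$ is the \emph{mean subtree order}, whose study goes back to Jamison \cite{J83,J84}. Much of the later work concerns its extreme values \cite{H,MO,VW}. In particular, Cambie, Wagner and Wang \cite{CWW} showed that its maximum is $n-2\log_2n+O(1)$. The behavior of subtrees under local convergence was recently studied in \cite{CWW26}.

Behind these results lies a more basic question: what can the sequence $a_1,\ldots,a_n$ look like? It is not unimodal in general, although Jamison conjectured that $a_2,\ldots,a_n$ is unimodal when no vertex has degree $2$ (see \cite{RW}). The strongest general result that we know of is due to Ralaivaosaona and Wagner \cite{RW}. Call a path \emph{branchless} if its inner vertices have degree $2$ in $T$. They proved that $X_T$ is asymptotically normal if a positive proportion of the vertices are leaves and all branchless paths have length at most $n^{1/2-\eps}$. They also showed by examples that various other limits arise without these assumptions.

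The main goal of this paper is to find all possible limits. To describe them, call a function $\varphi\geq0$ on an open interval a \emph{staircase} if it is nonincreasing and right-continuous, and $\varphi(x)/\varphi(y)$ is an integer whenever $x<y$ and $\varphi(y)>0$.
\begin{itemize}
\item An \emph{arm law} is a probability measure $p\delta_0+\varphi(x)\,dx$, where $p\geq0$ and $\varphi$ is a staircase on $(0,\infty)$.
\item An \emph{anchored law} is the law of an almost surely convergent series
\begin{equation}\label{eq:anchored}
-Z_0-\sum_{j\geq1}(Z_j-c_j),
\end{equation}
where the $c_j$ are constants, the $Z_j$ are independent, $Z_1,Z_2,\ldots$ have arm laws, and
\begin{equation}\label{eq:levy}
\EE e^{itZ_0}=\exp\Big(i\gamma t-\frac{\tau^2t^2}{2}+\int_0^\infty\big(e^{itx}-1-itx\mathbf 1_{x\leq1}\big)\psi(x)\,dx\Big).
\end{equation}
Here $\gamma,\tau$ are real, and $\psi\geq0$ is nonincreasing with $\int_0^\infty\min(1,x^2)\psi(x)\,dx<\infty$.
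\item Let $p,p'\geq0$, and let $\varphi$ be a positive staircase on $(0,1)$ such that $\varphi$ and $1/\varphi$ are integrable. Draw a point $(x,y)$ from the measure
\begin{equation}\label{eq:interval}
\big(p\delta_0+\varphi(x)\,dx\big)\otimes\Big(p'\delta_1+\frac{dy}{\varphi(y)}\Big),
\end{equation}
restricted to $\{x<y\}$ and normalized. The law of $y-x$ is an \emph{interval law}.
\end{itemize}

In all asymptotic statements, $T$ runs through a sequence of trees whose orders $n$ tend to infinity. The normalizing constants $b\in\mathbb R$ and $B>0$ may depend on $T$.

\begin{theorem}\label{thm:main}
A nondegenerate law is the limit of $(X_T-b)/B$ for some sequence of trees if and only if it is an anchored law or an increasing affine image of an interval law. More precisely:
\begin{enumerate}
\item[(a)] If $\sigma(T)/n^2\to\infty$ and $(X_T-b)/B$ converges in distribution, then the limit is an anchored law.
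\item[(b)] If $\sigma(T)=O(n^2)$, then $X_T/n$ converges to an interval law along a subsequence.
\item[(c)] All anchored laws and all interval laws occur as limits.
\end{enumerate}
\end{theorem}

The laws in \eqref{eq:levy} are the $s$-selfdecomposable laws of Jurek \cite{Ju} that have no negative jumps. Taking $\psi(x)=x^{-1-\alpha}$ with $0<\alpha<2$, for instance, shows that stable laws of every index occur.

The reason for this description is as follows. If $T$ has many subtrees, then one vertex lies in almost all of them, and a random subtree is obtained by cutting off branches independently. It turns out that a branch whose loss is visible on the scale $B$ must be almost a path. Each side branch along this path multiplies the number of subtrees by an integer, which produces the staircases. Branches that are cut with small probability add up to the variable $Z_0$.

Our second result is an exact inequality for all trees. Let $A_k=a_k+a_{k+1}+\cdots+a_n$.

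\begin{theorem}\label{thm:lc}
For every tree, the sequence $A_2,A_3,\ldots,A_n$ is log-concave.
\end{theorem}

This is enough to pass from the distribution of $X_T$ to the individual numbers $a_k$.

\begin{corollary}\label{cor:local}
Suppose that $(X_T-b)/B$ converges in distribution to a nondegenerate variable $W$, and let $I$ be the interior of the convex hull of its support. Then $\PP(W>x)$ is log-concave on $I$, and thus has a derivative $-g(x)$ at all but countably many $x\in I$. For each such $x$ and all integers $k$ with $(k-b)/B\to x$,
$$a_k=\big(g(x)+o(1)\big)\frac{\sigma(T)}{B}.$$
\end{corollary}

In particular, the Poisson limits found for dense graphs in \cite{WW} cannot occur for trees.

Theorem~\ref{thm:criterion} below characterizes the sequences for which the limit is normal. It leads to the following bound, in which $\Phi$ is the standard normal distribution function.

\begin{theorem}\label{thm:normal}
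There is an absolute constant $C$ with the following property. If a tree $T$ with $n\geq2$ has $L$ leaves and its longest branchless path has length $\ell$, then
$$\sup_x\Big|\PP\Big(\frac{X_T-\mu_T}{\sqrt{\Var X_T}}\leq x\Big)-\Phi(x)\Big|\leq C\Big(\frac{\ell^2}{L}\Big)^{1/8}.$$
Hence $X_T$ is asymptotically normal if $\ell=o(\sqrt L)$, and in particular if $\ell=o(n^{1/3})$. In neither condition can $o$ be replaced by $O$.
\end{theorem}

Section~\ref{sec:rooted} collects facts on rooted trees, and Theorem~\ref{thm:lc} is proven in Section~\ref{sec:lc}. The proof of Theorem~\ref{thm:main} takes up Sections~\ref{sec:many} to~\ref{sec:constr}. We treat normal limits in Section~\ref{sec:normal}, and finish with the trees of maximum mean subtree order.

\section{Subtrees containing the root}\label{sec:rooted}

Let $T$ be rooted at $r$. We write $T_v$ for the tree formed by $v$ and its descendants, $n_v$ for its order, and $s_v$ for the number of its subtrees that contain $v$. In a rooted tree, a leaf is a vertex without children. Sums and products over $c$ range over the children of $v$. We have
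$$s_v=\prod_c(1+s_c),\qquad s_v\geq n_v,\qquad \sigma(T)=\sum_vs_v.$$
Set $q_v=1/(1+s_v)\leq\frac12$. Let $Y_v^+$ be the order of a uniformly random subtree of $T_v$ containing $v$, and let $Y_v$ be defined in the same way with the empty set as one more option. Then $Y_v$ equals $0$ with probability $q_v$ and is distributed as $Y_v^+$ otherwise, while
\begin{equation}\label{eq:sum}
Y_v^+=1+\sum_cY_c
\end{equation}
with independent summands. This decomposition underlies \cite{J83} and \cite{RW} as well.

It gives the following construction. \emph{Cut} each vertex $v\neq r$ independently with probability $q_v$, and delete the cut vertices together with their descendants. What remains is a uniformly random subtree containing $r$. In particular,
\begin{equation}\label{eq:nocut}
\prod_{v\neq r}(1-q_v)=\frac1{s_r}.
\end{equation}

The first lemma uses the chain decomposition of de Bruijn, Tengbergen and Kruyswijk \cite{BTK}. The bound on the mean is due to Jamison \cite{J83}.

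\begin{lemma}\label{lem:chains}
If $2k\leq n_v$, then $\PP(Y_v^+=k)\leq\PP(Y_v^+=k+1)$. Moreover, $\EE Y_v^+\geq\frac{n_v+1}2$ and $\PP(Y_v^+\geq n_v/4)\geq\frac13$.
\end{lemma}

\begin{proof}
Call $x^i+x^{i+1}+\cdots+x^j$ a block with center $(i+j)/2$. The product of two blocks is a sum of blocks, each centered at the sum of the two centers. Let $f_v(x)=x\prod_c(1+f_c(x))$ be the generating polynomial of the subtrees counted by $s_v$. We claim that $f_v$ is a sum of blocks with centers at least $(n_v+1)/2$.

Suppose this holds for the children $c$ of $v$. Adding the term $1$ to the block of $f_c$ that contains $x^1$ writes $1+f_c$ as a sum of blocks with centers at least $n_c/2$. The claim for $v$ follows by multiplication.

If $2k\leq n_v$, then no block ends at $x^k$, which is the first assertion. The bound on the mean is immediate. It implies the last assertion because $Y_v^+\leq n_v$.
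\end{proof}

\begin{lemma}\label{lem:var}
For every vertex $v$,
$$0\leq\Var Y_v-\sum_c\Var Y_c\leq q_vn_v^2\qquad\text{and}\qquad\Var Y_v\geq\frac{q_vn_v^3}{12}.$$
In particular, $\Var Y_v$ is at least a quarter of the number of leaves of $T_v$.
\end{lemma}

\begin{proof}
By \eqref{eq:sum}, the difference in the first statement equals
$$q_v\big((1-q_v)(\EE Y_v^+)^2-\Var Y_v^+\big).$$
This is at most $q_vn_v^2$. It is nonnegative, since $1-q_v\geq\frac{n_v}{n_v+1}$, $\EE Y_v^+\geq\frac{n_v+1}2$ and $\Var Y_v^+\leq n_v^2/4$. For the second statement, note that $Y_v$ takes each of the values $0,1,\ldots,n_v$ with probability at least $q_v$, and that $\sum_{k=0}^{n_v}(k-x)^2\geq n_v^3/12$ for all real $x$. Finally, $\Var Y_v=\frac14$ if $v$ is a leaf.
\end{proof}

A vertex that lies in the greatest number of subtrees is a \emph{core vertex} \cite{SW}.

\begin{lemma}\label{lem:core}
A uniformly random subtree misses a given core vertex with probability at most $n/\sqrt{\sigma(T)}$.
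\end{lemma}

\begin{proof}
Take the core vertex as the root $r$. For a child $c$ of $r$, put $u=s_r/(1+s_c)$. There are $s_c(1+u)$ subtrees containing $c$ and $u(1+s_c)$ containing $r$. Thus $s_c\leq u$ and $s_c^2\leq s_r$. It follows that $s_v\leq\sqrt{\sigma(T)}$ for all $v\neq r$. The number of subtrees missing $r$ is $\sum_{v\neq r}s_v\leq n\sqrt{\sigma(T)}$.
\end{proof}

\section{Log-concavity}\label{sec:lc}

The \emph{hazard rate} of a bounded integer-valued variable $X$ is $h_X(k)=\PP(X=k)/\PP(X\geq k)$, wherever the denominator is positive. It is nondecreasing if and only if $\PP(X\geq k)$ is log-concave in $k$. The following lemma is the discrete form of a theorem of Barlow, Marshall and Proschan \cite{BMP}. We include a proof for completeness.

\begin{lemma}\label{lem:hazard}
If $X$ and $Y$ are independent and have nondecreasing hazard rates, then so does $X+Y$.
\end{lemma}

\begin{proof}
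Fix $k$ with $\PP(X+Y\geq k)>0$ and put $X'=X+1$. The function $f(u)=\PP(Y\geq k-u)$ is nondecreasing, and $g(u)=h_Y(k-u)$ is nonincreasing where $f>0$. We have
$$h_{X+Y}(k)=\frac{\EE f(X)g(X)}{\EE f(X)},\qquad h_{X+Y}(k-1)=\frac{\EE f(X')g(X')}{\EE f(X')}.$$
So it suffices to show that the law of $X'$ weighted by $f$ stochastically dominates the law of $X$ weighted by $f$. This means that for every integer $t$,
\begin{equation}\label{eq:dom}
\EE[f(X');X'\geq t]\cdot\EE[f(X);X<t]\geq\EE[f(X);X\geq t]\cdot\EE[f(X');X'<t].
\end{equation}
We may assume $\PP(X\geq t)>0$. Let $\lambda=\PP(X'\geq t)/\PP(X\geq t)$. By log-concavity, $\PP(X'\geq u)\geq\lambda\PP(X\geq u)$ for $u\geq t$, and the reverse inequality holds for $u<t$. The latter gives $\PP(u\leq X'<t)\leq\lambda\PP(u\leq X<t)$.

Now $f\mathbf 1_{[t,\infty)}$ is a nonnegative combination of the functions $\mathbf 1_{[u,\infty)}$ with $u\geq t$, and $f\mathbf 1_{(-\infty,t)}$ is a nonnegative combination of the functions $\mathbf 1_{[u,t)}$ with $u<t$. Hence
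$$\EE[f(X');X'\geq t]\geq\lambda\EE[f(X);X\geq t],\qquad\EE[f(X');X'<t]\leq\lambda\EE[f(X);X<t],$$
and \eqref{eq:dom} follows.
\end{proof}

\begin{proposition}\label{prop:rootedlc}
In every rooted tree, all $Y_v$ and $Y_v^+$ have nondecreasing hazard rates.
\end{proposition}

\begin{proof}
We use induction on $n_v$. For $Y_v^+$, apply Lemma~\ref{lem:hazard} to \eqref{eq:sum}. The hazard rates of $Y_v$ and $Y_v^+$ agree for $k\geq1$, and $h_{Y_v}(0)=\frac1{1+s_v}<\frac1{s_v}=h_{Y_v}(1)$.
\end{proof}

Small subtrees need not have a common vertex, and they require a separate argument.

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
We have to show that $a_k/A_k\leq a_{k+1}/A_{k+1}$ for $2\leq k<n$, or equivalently that
\begin{equation}\label{eq:goal}
(a_k-a_{k+1})A_k\leq a_k^2.
\end{equation}
Recall that every tree has a centroid, that is, a vertex whose branches (the components left by its removal) each contain at most half of the vertices. If $k>n/2$, then all subtrees of order at least $k$ contain a fixed centroid, and Proposition~\ref{prop:rootedlc} applies.

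So let $2\leq k\leq n/2$, and put $D(T)=a_{k+1}(T)-a_k(T)$. Deleting a leaf from a tree with more than $2k$ vertices does not increase $D$, by Lemma~\ref{lem:chains} with this leaf as the root. Hence $D(T)\geq D(T')$ for every subtree $T'$ of order $2k$. Let $w$ be a centroid of $T'$. All subtrees of $T'$ of order $k+1$ contain $w$. A subtree of order $k$ that misses $w$ is an entire branch at $w$, and there is at most one branch of that order. Lemma~\ref{lem:chains} now gives $D(T')\geq-1$, and $D(T')\geq0$ if all branches of $T'$ at $w$ have fewer than $k$ vertices.

Since \eqref{eq:goal} is trivial if $D(T)\geq0$, we may assume that $D(T)=-1$. Then, for every vertex of $T$, the orders $m_1,m_2,\ldots$ of its branches satisfy
\begin{equation}\label{eq:branches}
\sum_i\min(m_i,k-1)\leq2k-2.
\end{equation}
Otherwise we could choose $T'$ around this vertex with all branches of order less than $k$. It remains to prove that $A_k\leq a_k^2$.

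Call an edge \emph{central} if it has at least $k$ vertices on each side. By \eqref{eq:branches}, a centroid of $T$ has a branch of order at least $k$, so central edges exist. They form a connected subgraph, and by \eqref{eq:branches} a vertex on two central edges has degree $2$. They therefore form a branchless path $P$, with ends $u$ and $u'$, say. Each branch at $u$ that does not meet $P$ has fewer than $k$ vertices. By \eqref{eq:branches}, these branches have at most $k-1$ vertices in total, and equality holds because the first edge of $P$ is central. Thus $T$ consists of $P$ and two trees $E\ni u$ and $E'\ni u'$ of order exactly $k$.

Every subtree $S$ of order at least $k$ meets $P$. Define its \emph{left end} to be $S\cap E$ if $u\in S$, and the vertex of $S\cap P$ closest to $u$ otherwise. Define its right end symmetrically. The two ends determine $S$. Each possible left end can be extended along $P$ and into $E'$ to a subtree of order exactly $k$ with the same left end. So there are at most $a_k$ left ends, and likewise at most $a_k$ right ends. This proves $A_k\leq a_k^2$.
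\end{proof}

For $k=1$, inequality \eqref{eq:goal} reads $\sigma(T)\leq n^2$, so $A_1$ cannot be included in general.

\section{Trees with many subtrees}\label{sec:many}

In this section we prove Theorem~\ref{thm:main}(a). Root $T$ at a core vertex $r$, and let $X=Y_r^+$ be generated by random cuts. By Lemma~\ref{lem:core}, we may replace $X_T$ by $X$ when $\sigma(T)/n^2\to\infty$.

Call a set $H$ of non-root vertices a \emph{trunk} if $H\cup\{r\}$ is connected. Let $q(H)=\sum_{v\in H}q_v$, and let $\partial H$ be the set of vertices outside $H\cup\{r\}$ whose parent lies in $H\cup\{r\}$. If we ignore the cuts in $H$, the remaining tree has order
\begin{equation}\label{eq:trunk}
X^H=1+|H|+\sum_{v\in\partial H}Y_v\geq X,
\end{equation}
with independent summands. The variable $X^H$ is independent of the cuts in $H$, and it equals $X$ if there are none. As $1-q\geq4^{-q}$ for $0\leq q\leq\frac12$, we obtain
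\begin{equation}\label{eq:compare}
\PP(X^H\neq X)\leq q(H)\qquad\text{and}\qquad\PP(X^H\in E)\leq4^{q(H)}\PP(X\in E)
\end{equation}
for every set $E$. For $t>0$, we define
$$H(t)=\{v\neq r:n_v>t\},\qquad\Lambda(t)=q(H(t)),\qquad V(t)=\sum_{v\in\partial H(t)}\Var Y_v.$$

\begin{lemma}\label{lem:tight}
Suppose that $(X-b)/B$ is tight. Then
\begin{enumerate}
\item[(i)] $\sup_T\Lambda(KB)\to0$ as $K\to\infty$;
\item[(ii)] $V(KB)=O(B^2)$ for every sufficiently large fixed $K$;
\item[(iii)] $B\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0<\delta<\frac12$, and suppose that $\Lambda(KB)\geq\delta$. Adding one vertex at a time, we find a trunk $H\subseteq H(KB)$ with $\delta\leq q(H)\leq1$. With probability at least $1-e^{-\delta}\geq\delta/2$, some vertex of $H$ is cut. Order $H$ so that ancestors precede descendants, and condition on $v$ being the first cut vertex. This does not affect the cuts below $v$, and we have $X^H-X\geq Y_v^+$. By Lemma~\ref{lem:chains} and \eqref{eq:compare},
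$$\frac\delta6\leq\PP\Big(X^H-X\geq\frac{KB}4\Big)\leq5\,\PP\Big(|X-b|\geq\frac{KB}8\Big).$$
By tightness, this fails for all $T$ once $K$ is large.

(ii) Take $K$ so large that $\Lambda(KB)<\frac12$ for all $T$, and let $H=H(KB)$. By \eqref{eq:compare}, $(X^H-b)/B$ is tight. The summands in \eqref{eq:trunk} are bounded by $KB$. If $V(KB)/B^2\to\infty$ along a subsequence, then Lindeberg's theorem makes $X^H$ asymptotically normal on the scale $\sqrt{V(KB)}$, which contradicts tightness.

(iii) Keep $K$ and $H$ as in (ii). Since $q(H)<\frac12$, no leaf lies in $H$. Each $v\in\partial H$ contributes at least $\frac14$ to $V(KB)$, so at most $4KB\cdot V(KB)$ vertices lie outside $H\cup\{r\}$. If $B$ were bounded along a subsequence, then $\sum_{v\neq r}q_v$ would be bounded, and so would $s_r$ by \eqref{eq:nocut}. But $s_r\geq n\to\infty$.
\end{proof}

For each vertex with children, fix a child $c$ with $n_c$ as large as possible. Following these children from $v$ down to a leaf gives the \emph{spine} of $T_v$. Call $v\neq r$ \emph{thick} if more than $B^{0.9}$ vertices of $T_v$ lie off its spine. The number of such vertices does not decrease when we pass from $v$ to its parent, so the thick vertices form a trunk $H_*$. The main structural step is that this trunk is almost never cut.

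\begin{lemma}\label{lem:thick}
If $(X-b)/B$ is tight, then $q(H_*)\to0$.
\end{lemma}

\begin{proof}
We claim that, for large $B$, every thick vertex $v$ satisfies
\begin{equation}\label{eq:thick}
q_v\leq B^{-3.5}\Var Y_v.
\end{equation}
Consider the components of $T_v$ minus its spine. If there are at least $4\log_2B$ of them, then $s_v\geq B^4$, and \eqref{eq:thick} follows from $\Var Y_v\geq\frac14$. Otherwise, one of them, $T_w$ say, has at least $m=B^{0.9}/(4\log_2B)$ vertices. The sibling $w'$ of $w$ on the spine satisfies $s_{w'}\geq n_{w'}\geq m$. Hence $s_v\geq(1+s_w)m$, and Lemma~\ref{lem:var} gives
$$q_v\leq\frac{q_w}m\leq\frac{12\Var Y_w}{m^4}\leq\frac{12\Var Y_v}{m^4}.$$
Since $m^4=B^{3.6-o(1)}$, the claim follows.

Now fix a large $K$. Each thick vertex $v\notin H(KB)$ lies in a tree $T_u$ with $u\in\partial H(KB)$. This tree has at most $KB$ vertices, and $\Var Y_v\leq\Var Y_u$. Thus
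$$q(H_*)\leq\Lambda(KB)+KB\cdot B^{-3.5}\,V(KB)=\Lambda(KB)+O(B^{-1/2}),$$
where the implied constant depends on $K$. Lemma~\ref{lem:tight} completes the proof.
\end{proof}

For $v\in\partial H_*$, put $\xi_v=(n_v-Y_v)/B$. These variables are independent and nonnegative. By \eqref{eq:trunk} and Lemma~\ref{lem:thick}, with probability tending to $1$,
\begin{equation}\label{eq:decomp}
\frac{n-X}B=\sum_{v\in\partial H_*}\xi_v.
\end{equation}

\begin{lemma}\label{lem:arm}
Suppose that $(X-b)/B$ is tight. For large $B$, each $\xi_v$ differs by at most $2B^{-0.1}$ from a variable whose density is a staircase on $(0,\infty)$. If one vertex $v\in\partial H_*$ is chosen in each tree, then $\xi_v$ converges to an arm law along a subsequence.
\end{lemma}

\begin{proof}
Let $v=v_1,\ldots,v_N$ be the spine of $T_v$, and let $d_i$ be the product of $1+s_w$ over the children $w$ of $v_i$ off the spine. Let $R$ be the number of spine vertices missing from the random set counted by $Y_v$. Then
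\begin{equation}\label{eq:spine}
\PP(R=i)=q_v\,d_1d_2\cdots d_{N-i}\qquad(0\leq i\leq N).
\end{equation}
If $U$ is independent and uniform on $[0,1]$, then $(R+U)/B$ has density $\varphi_T(x)=B\,\PP(R=\lfloor Bx\rfloor)$, which is a staircase. As $v$ is not thick, $R\leq n_v-Y_v\leq R+B^{0.9}$. This proves the first assertion.

The event $R>KB$ requires a cut in $H(KB)$, so the variables $\xi_v$ are tight by Lemma~\ref{lem:tight}. Moreover, $\varphi_T(x)\leq1/x$. By Helly's theorem, along a subsequence $\xi_v$ converges in distribution and $\varphi_T$ converges to a nonincreasing right-continuous function $\varphi$ at all continuity points of $\varphi$. A finite limit of integers is an integer, so $\varphi$ is a staircase. By dominated convergence, the limit law has density $\varphi$ on $(0,\infty)$, and its remaining mass lies at $0$.
\end{proof}

We need two classical facts on sums of independent variables \cite{GK,Lo}.
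\begin{enumerate}
\item[(P1)] (L\'evy) If $Z_1,Z_2,\ldots$ are independent and $\prod_j|\EE e^{itZ_j}|>0$ for all $t$ near $0$, then $\sum_j(Z_j-c_j)$ converges almost surely for suitable constants $c_j$.
\item[(P2)] (Khinchin, Gnedenko) Let $(\xi_{T,j})$ be a \emph{null array}: the variables in each row are independent, and $\max_j\PP(|\xi_{T,j}|>\eps)\to0$ for every $\eps>0$. If the row sums, shifted by constants, converge in distribution, then the limit is infinitely divisible. Its L\'evy measure $\nu$ satisfies $\sum_j\PP(\xi_{T,j}>x)\to\nu(x,\infty)$ at every continuity point $x>0$, and similarly on the negative axis.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $W$ be the limit of $(X-b)/B$. List the variables in \eqref{eq:decomp} as $\xi_{T,1},\xi_{T,2},\ldots$ in nonincreasing order of $\EE\min(\xi_{T,j},1)$, and continue the list with zeros. By Lemma~\ref{lem:arm} and a diagonal argument, we may assume that for every $j$, $\xi_{T,j}$ converges to a variable $Z_j$ with an arm law. Take the $Z_j$ to be independent.

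From \eqref{eq:decomp} we get $|\EE e^{itW}|\leq\prod_{j\leq J}|\EE e^{itZ_j}|$ for every $J$. By (P1), there are constants $c_j$ such that $S=\sum_{j\geq1}(Z_j-c_j)$ converges. In particular, $Z_j-c_j\to0$ in probability. An arm law gives mass at most $\frac12$ to $[c-\eps,c+\eps]$ when $c\geq3\eps$, because its density is nonincreasing. Hence $\limsup c_j\leq0$, and $Z_j\to0$ in probability.

Let $J=J(T)\to\infty$ so slowly that $\sum_{j\leq J}(\xi_{T,j}-c_j)$ converges in distribution to $S$. By our ordering and the fact that $Z_j\to0$, the variables $\xi_{T,j}$ with $j>J$ form a null array. After a suitable shift, their sum is the difference of two tight sequences, so it converges along a subsequence to some $Z_0$. By independence, $W$ has the law of $-Z_0-S$ with $Z_0$ independent of $S$.

By (P2), $Z_0$ is infinitely divisible and its L\'evy measure $\nu$ is concentrated on $(0,\infty)$. Let $\xi'_{T,j}$ be the approximation of $\xi_{T,j}$ from Lemma~\ref{lem:arm}, omitting the added zeros. The approximation error tends to $0$ uniformly, so
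$$\nu(x,\infty)=\lim\sum_{j>J}\PP(\xi'_{T,j}>x)$$
at all continuity points $x>0$. Each term on the right is convex in $x$, since its density is nonincreasing. Therefore $\nu(x,\infty)$ is convex, which means that $\nu$ has a nonincreasing density $\psi$. So $Z_0$ satisfies \eqref{eq:levy}.
\end{proof}

\section{Trees with few subtrees}\label{sec:few}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $P=v_1v_2\cdots v_N$ be a longest path of $T$. We first show that $N=n-o(n)$. Since $\sigma(T)\geq2^L$ for $n\geq3$, the number of leaves is $L=O(\log n)$. The tree is covered by $L$ paths, so $N\geq n/L$. Similarly, some vertex has distance $d\geq(n-N)/L$ from $P$. Let $v_i$ be the vertex of $P$ closest to it. By the maximality of $P$, both parts into which $v_i$ divides $P$ have length at least $d$, and one has length at least $(N-1)/2$. Counting subtrees that contain $v_i$ gives
$$\sigma(T)\geq\frac{d^2N}2\geq\frac{(n-N)^2n}{2L^3}.$$
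Thus $n-N=O(n^{1/2}\log^{3/2}n)$.

Let $d_i$ be the number of subtrees whose intersection with $P$ is $\{v_i\}$. At most $(n-N)\max_id_i$ subtrees are disjoint from $P$, whereas $\sigma(T)\geq N\max_id_i$. So these subtrees can be neglected. Exactly $d_id_{i+1}\cdots d_j$ subtrees intersect $P$ in $v_i\cdots v_j$, and they all have order $j-i+o(n)$. Put $m=\lfloor N/2\rfloor$ and
$$w_j=\frac{d_1\cdots d_j}{d_1\cdots d_m},\qquad\alpha_T=\frac1N\sum_{i=1}^N\frac{\delta_{i/N}}{w_{i-1}},\qquad\beta_T=\frac1N\sum_{j=1}^Nw_j\,\delta_{j/N}.$$
For a random subtree meeting $P$, the law of $(i/N,j/N)$ is proportional to the restriction of $\alpha_T\otimes\beta_T$ to $\{x\leq y\}$.

The terms with $i\leq m$ contribute at least $\frac13$ to the mass of $\alpha_T$, and those with $j>m$ contribute at least $\frac12$ to the mass of $\beta_T$. The product of these two contributions is at most $\sigma(T)/N^2=O(1)$, so both are bounded. Every other term has mass at most $1/N$. Hence $\alpha_T$ and $\beta_T$ have bounded total mass.

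By monotonicity, the staircases $\varphi_T(x)=1/w_{\lfloor Nx\rfloor}$ and their reciprocals are therefore bounded on compact subsets of $(0,1)$. Along a subsequence, they converge to a positive staircase $\varphi$ at its continuity points, and
$$\alpha_T\to p\delta_0+\varphi(x)\,dx,\qquad\beta_T\to p'\delta_1+\frac{dy}{\varphi(y)}$$
weakly. Here the bound $1/N$ rules out an atom of the first limit at $1$ and an atom of the second at $0$. The product of the limits gives no mass to the diagonal and positive mass to $\{x<y\}$. It follows that $X_T/n$ converges to the interval law defined by \eqref{eq:interval}.
\end{proof}

\section{Constructing the limit laws}\label{sec:constr}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By a diagonal argument, the set of limit laws is closed under weak convergence. So it suffices to construct a dense subset of each family. Attaching a pendant path with $d-1$ vertices to a vertex multiplies the number of subtrees containing that vertex by $d$. Attaching two pendant paths with $\lfloor\sqrt y\rfloor$ vertices each multiplies it by $(1+o(1))y$ as $y\to\infty$. We call the latter attachment a \emph{$y$-tuft}.

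\emph{Interval laws.} Replacing $\varphi$ by constants near $0$ and $1$, we may assume that it has finitely many steps. Take a path $v_1\cdots v_N$. For each point $x$ at which $\varphi$ drops by a factor $d$, attach a path with $d-1$ vertices to $v_{\lfloor xN\rfloor}$. Attach a $(pN/\varphi(0+))$-tuft to $v_1$ and a $(p'N\varphi(1-))$-tuft to $v_N$. Then $n=N+O(\sqrt N)$, and the count in Section~\ref{sec:few} applies to this path. It shows that $X_T/n$ converges to the prescribed law as $N\to\infty$.

\emph{Anchored laws.} Call an arm law \emph{simple} if its staircase has finitely many steps and is positive exactly on a nonempty bounded interval $(0,\lambda)$. For such a law, take a path with $\lfloor\lambda B\rfloor$ vertices, and call its ends the top and the bottom. For each $x<\lambda$ at which $\varphi$ drops by a factor $d$, attach a path with $d-1$ vertices at distance $\lfloor xB\rfloor$ from the bottom. Attach a $(pB/\varphi(0+))$-tuft to the bottom. If $v$ is the top, then the count \eqref{eq:spine}, applied to this path, shows that $(n_v-Y_v)/B$ converges to the given law as $B\to\infty$.

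Given independent $Z_1,\ldots,Z_J$ with simple arm laws, join the tops of the corresponding trees to a new root $r$. Attach three further paths with $\lceil B^{3/4}\rceil$ vertices each to $r$. Then $n=O(B)$ and $s_r\geq B^{3/2}s_v$ for all $v\neq r$, so a random subtree contains $r$ with probability $1-O(B^{-1/2})$. Consequently, $(X_T-n)/B$ converges to $-(Z_1+\cdots+Z_J)$.

Let $\mathcal C$ be the weak closure of the set of shifted laws of such sums $Z_1+\cdots+Z_J$. It is closed under convolution. It contains every arm law, as we see by truncating the staircase and moving the lost mass to $0$. Summing $J$ independent variables with staircase $(\theta/J)\mathbf 1_{(0,u)}$ and letting $J\to\infty$ gives the compound Poisson law with L\'evy density $\theta\mathbf 1_{(0,u)}$. Every admissible $\psi$ is almost everywhere an increasing limit of finite sums of such densities. Normal laws are limits of shifted sums of small uniform variables. Hence $\mathcal C$ contains all laws \eqref{eq:levy}, and thus the negatives of all series \eqref{eq:anchored}.
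\end{proof}

Every sequence of trees has a subsequence satisfying one of the two conditions on $\sigma(T)$ in Theorem~\ref{thm:main}. Interval laws are nondegenerate, so the first statement of the theorem follows from (a), (b), (c) and the convergence of types theorem.

We can now derive the local limit theorem. The argument is in the spirit of Bender \cite{Be}, who uses log-concavity of the coefficients themselves.

\begin{proof}[Proof of Corollary~\ref{cor:local}]
We have $B\to\infty$. Along subsequences as in Theorem~\ref{thm:main}(a), this is Lemma~\ref{lem:tight}, and along those as in (b) it follows from convergence of types.

Let $G_T$ be the piecewise linear function with $G_T((k-b)/B)=-\log\PP(X_T\geq k)$ for integers $k\leq n$. Since $\sigma(T)\geq n^2/2$, we have $\PP(X_T\leq2)\to0$. So on any compact subinterval of $I$, eventually only values $2\leq k\leq n$ are involved, and $G_T$ is convex there by Theorem~\ref{thm:lc}. Its limit $G(x)=-\log\PP(W>x)$ is therefore convex on $I$.

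If $G$ is differentiable at $x$ and $(k-b)/B\to x$, then convexity forces the slope of $G_T$ to the right of $(k-b)/B$ to converge to $G'(x)$. This slope is $-B\log(1-a_k/A_k)$. Thus $Ba_k/A_k\to G'(x)$, and multiplying by $A_k/\sigma(T)\to e^{-G(x)}$ gives the result.
\end{proof}

\section{Normal limits}\label{sec:normal}

We say that $X_T$ is asymptotically normal if $(X_T-b)/B$ converges to the standard normal law for some $b$ and $B$. As before, $\Lambda$ and $V$ are defined with respect to a core vertex.

\begin{theorem}\label{thm:criterion}
The variable $X_T$ is asymptotically normal if and only if
$$\frac{\sigma(T)}{n^2}\to\infty\qquad\text{and}\qquad\inf_{t\geq1}\Big(\Lambda(t)+\frac t{\sqrt{V(t)}}\Big)\to0.$$
\end{theorem}

\begin{proof}
For $H=H(t)$, the summands in \eqref{eq:trunk} lie in $[0,t]$, so the sum of their absolute third central moments is at most $tV(t)$. The Berry--Esseen theorem and \eqref{eq:compare} give
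\begin{equation}\label{eq:be}
\sup_x\Big|\PP\Big(\frac{X-\EE X^H}{\sqrt{V(t)}}\leq x\Big)-\Phi(x)\Big|\leq\Lambda(t)+O\Big(\frac t{\sqrt{V(t)}}\Big).
\end{equation}
Together with Lemma~\ref{lem:core}, this shows that the conditions are sufficient.

Conversely, let $(X_T-b)/B$ converge to the standard normal law. Interval laws have bounded support, so $\sigma(T)/n^2\to\infty$. In the proof of Theorem~\ref{thm:main}(a), every subsequential limit $Z_1$ is a convolution factor of a normal law. By Cram\'er's theorem, it is normal or constant. Being an arm law, it is equal to $0$. Hence the entire array in \eqref{eq:decomp} is a null array, and (P2) gives $\sum_v\PP(\xi_v>\eps)\to0$ for every $\eps>0$.

For $v\in\partial H_*$, let $\lambda_v$ be the sum of $q_w$ over all $w\in T_v$ with $n_w>\eps B$. A cut at any such $w$ forces $\xi_v>\eps$, so $1-e^{-\lambda_v}\leq\PP(\xi_v>\eps)$. It follows that $\Lambda(\eps B)\leq q(H_*)+\sum_v\lambda_v\to0$. We can therefore choose $t\geq1$ with $t=o(B)$ and $\Lambda(t)\to0$. Then $(X^{H(t)}-b)/B$ also converges to the standard normal law. By Fatou's lemma, $\liminf V(t)/B^2\geq1$, and so $t/\sqrt{V(t)}\to0$.
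\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
We may assume that $\ell^2/L$ is smaller than a suitable absolute constant. Let $\rho^2=\Var X$, so that $\rho^2\geq(L-1)/4$ by Lemma~\ref{lem:var}. We first show that
\begin{equation}\label{eq:Lambda}
\Lambda(u)\leq\frac{24\ell\rho^2}{u^3}\qquad(u\geq1).
\end{equation}
Let $w$ range over the vertices of $H(u)$ with no child in $H(u)$. The trees $T_w$ are disjoint, so Lemma~\ref{lem:var} gives $\sum_wq_w\leq12u^{-3}\sum_w\Var Y_w\leq12\rho^2/u^3$. As we walk from $w$ towards the root, $q_v$ decreases, and it is at least halved on reaching a vertex with two or more children. Until we reach the root, this happens at least once in every $\ell$ steps. So $w$ and its ancestors contribute at most $2\ell q_w$ to $\Lambda(u)$, which proves \eqref{eq:Lambda}.

Put $\eta=(\ell/\rho)^{1/4}=O((\ell^2/L)^{1/8})$, $t=\eta\rho$ and $H=H(t)$. Then $\Lambda(t)\leq24\eta$ and
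$$\sum_{v\in H}q_vn_v^2\leq\sum_{i\geq0}(2^{i+1}t)^2\Lambda(2^it)\leq\frac{192\ell\rho^2}t=192\eta^3\rho^2.$$
By Lemma~\ref{lem:var}, this gives $V(t)=(1-O(\eta^3))\rho^2$. It also gives
$$0\leq\EE X^H-\EE X\leq\sum_{v\in H}q_vn_v\leq192\eta^2\rho.$$
Now \eqref{eq:be} yields the desired bound for $X$ in place of $X_T$.

The tree splits into at most $2L-3$ branchless paths, so $n\leq2L\ell\leq2L^{3/2}$. Also, $\sigma(T)\geq2^L$. By Lemma~\ref{lem:core}, the distribution functions, means and variances of $X$ and $X_T$ differ by $O(n^32^{-L/2})=O(1/L)$. This proves the bound for $X_T$. Moreover, $\ell^2/L\leq2\ell^3/n$, which tends to $0$ if $\ell=o(n^{1/3})$.

For sharpness, start with a path of length $m^3$. Attach a leaf to every $m$-th vertex, $m^2$ further leaves to each end, and a pendant path with $m$ vertices to one end. Then $\ell=m$, $L\sim3m^2$ and $n\sim m^3$. All but a proportion $O(n^22^{-m^2})$ of the subtrees contain the original path. So $X_T$, centered and divided by $m$, converges to the sum of a normal variable and an independent uniform variable. This sum is not normal.
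\end{proof}

\section{Trees of maximum mean subtree order}\label{sec:optimal}

We finish by locating the extremal trees of \cite{CWW} within our classification. It is shown there that a tree of maximum mean subtree order among all trees with $n$ vertices satisfies
\begin{equation}\label{eq:cww}
\mu_T=n-2\log_2n+O(1)\qquad\text{and}\qquad\sigma(T)=\Theta(n^4).
\end{equation}
These two facts determine the limit law. The proof examines near-equality in the bound on the defect from \cite[Section 4]{CWW}.

\begin{proposition}
For every sequence of trees satisfying \eqref{eq:cww}, $(X_T-\mu_T)/\sqrt{\log_2n}$ converges to the standard normal law. If $k=n-2\log_2n+(x+o(1))\sqrt{\log_2n}$ for a fixed $x$, then
$$a_k\sim\frac{\sigma(T)}{\sqrt{2\pi\log_2n}}\,e^{-x^2/2}.$$
\end{proposition}

\begin{proof}
Root $T$ at a core vertex. By Lemma~\ref{lem:core}, $s_r\sim\sigma(T)$ and $\EE X=\mu_T+O(1)$. Iterating \eqref{eq:sum} and using \eqref{eq:nocut}, we find that
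$$\sum_{v\neq r}q_v\EE Y_v^+=n-\EE X\qquad\text{and}\qquad-\frac12\sum_{v\neq r}\log_2(1-q_v)=\frac12\log_2s_r.$$
Both expressions equal $2\log_2n+O(1)$, and a leaf contributes $\frac12$ to each. Let $H$ be the trunk consisting of all other vertices $v\neq r$. For $v\in H$, the first contribution exceeds the second by at least $q_v(\frac{n_v+1}2-1)\geq q_vn_v/4$. Hence $\sum_{v\in H}q_vn_v=O(1)$, and there are $4\log_2n+O(1)$ leaves. It follows that $\EE(X^H-X)=O(1)$, while $n-X^H$ is binomial with parameters $4\log_2n+O(1)$ and $\frac12$. This gives the normal limit, and Corollary~\ref{cor:local} gives the formula for $a_k$.
\end{proof}

Our results do not decide whether these trees are caterpillars, as Jamison conjectured. Nor do they settle his unimodality conjecture, since Theorem~\ref{thm:lc} concerns the sums $A_k$ and not the numbers $a_k$ themselves. It would also be interesting to know whether Theorem~\ref{thm:lc} extends to the subtrees of arbitrary connected graphs.

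\end{document}
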